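\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Complexity of Minimum Energy Subset Selection in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in the plane, we ask for $k$ of them whose Riesz
$s$-energy is smallest. This problem is known to be NP-hard when the
exponent $s$ belongs to the input, and its hardness for every fixed
exponent has been posed as an open problem. We prove that it is strongly
NP-hard for every fixed $s>0$. In the wider range $s>-1$, which includes
the logarithmic energy and sums of concave powers of distances, we prove
that it is NP-hard and W[1]-hard in $k$, even when the points form a
Pareto front. Under the Exponential Time Hypothesis, exhaustive search
is then optimal up to a constant in the exponent. For the logarithmic
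energy the minimizers are the Fekete points. We show that their
Vandermonde determinant is NP-hard to approximate within $\exp(k^a)$ for
any $a<1$, whereas the greedy algorithm achieves the factor $k^{k/2}$.
\end{abstract}

\section{Introduction}

This paper is about the minimum energy subset selection problem
\begin{equation}\label{main}
\begin{array}{ll}
\mbox{Minimize} & \displaystyle E_s(S):=\sum_{\{x,y\}\subseteq S}K(x-y)\\[3mm]
\mbox{Subject to} & S\subseteq X,\quad |S|=k,
\end{array}
\end{equation}
where the data are a set $X\subset\mathbb{Q}^2$ of $n$ points and an
integer $k\le n$. The sum runs over pairs of distinct points, and
\[
K(z)=\frac{\|z\|^{-s}}{s}\quad(s\ne0),\qquad K(z)=-\log\|z\|\quad(s=0).
\]
The norm is Euclidean and the exponent $s>-1$ is a fixed constant.

For $s>0$, the objective is the Riesz energy up to a constant factor,
and $s=1$ is the Coulomb case \cite{BHS}. Problem (\ref{main}) is used in
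multiobjective optimization to pick a well spread sample of a Pareto
front \cite{Per}. For $-1<s<0$, the problem maximizes
$\sum\|x-y\|^p$ with $p=-s\in(0,1)$, a concave version of max-sum
dispersion \cite{RRT}. For $s=0$, it maximizes
\[
V(S):=\prod_{\{x,y\}\subseteq S}\|x-y\|=e^{-E_0(S)},
\]
the modulus of the Vandermonde determinant of $S\subset\mathbb{C}$.
The maximizers are the Fekete points of $X$, which are classical nodes
for polynomial interpolation \cite{ST,SV}.

The problem is NP-hard in general metric spaces \cite{Per}. The work
closest to ours is that of Emmerich, Pereverdieva and Deutz \cite{EPD},
who prove NP-hardness in the plane when $s$ is part of the input. They
leave open the extension to every fixed $s>0$ in low dimension, and they
also raise the question of parameterized complexity in $k$
\cite[Section 7]{EPD}. (We have a recollection, which we could not
verify, of a later preprint treating the single exponent $s=2$ through
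the planar Ising model. We claim no priority for NP-hardness in that
case.)

The available hardness results do not transfer directly. A large
exponent makes the closest pairs dominate the energy, so that the problem
resembles geometric independent set. With a fixed exponent the distant
pairs cannot be ignored. For the same reason one cannot simply invoke the
hardness of the planar Ising model \cite{Bar}, in which only neighbors
interact. Likewise, finding a submatrix of maximum volume is NP-hard
\cite{CM}, but that result does not concern Vandermonde matrices.

We answer both questions of \cite{EPD}. Problem (\ref{main}) is strongly
NP-hard for every fixed $s>0$. For every fixed $s>-1$ it is NP-hard and
W[1]-hard in $k$, even on Pareto fronts. Many planar problems can be
solved in time $2^{O(\sqrt n)}$ or $n^{O(\sqrt k)}$. Here, assuming the
Exponential Time Hypothesis (ETH) \cite{IPZ}, the exponents $n$ and $k$
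of exhaustive search can be improved by at most a constant factor. For
Fekete points we also show that the best polynomial-time approximation
factor is $\exp(k^{1\pm o(1)})$ unless P=NP. We do not treat
$s\le-1$, and for $s\le0$ we do not prove hardness in the strong sense.

Section 2 shows how to place points so that the energy of a selection
follows a given quadratic form. Section 3 constructs two such forms, one
for NP-hardness and the other for strong NP-hardness. Section 4 deals
with the approximation of Fekete points.

Throughout, $s$ is rational (see Remark 2 for real $s$) and $q=s+2>1$.
Constants in $O(\cdot)$ depend only on $s$ and on other constants already
fixed. We write $e_1,e_2$ for the coordinate vectors and $u^\perp$ for $u$
rotated by a right angle. Hardness refers to deciding whether the optimal
value is at most a given rational number. Energies can be evaluated in
time polynomial in the input length and the number of required digits.
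Each reduction below leaves an explicit gap, so a rational threshold can
be computed, and finding a minimizer is hard as well.

\section{Placing the points for a given quadratic form}

We have $\nabla K(z)=-\|z\|^{-q}z$. The interaction of two small
displacements $u,v$ at points whose difference is $z$ is described by
\begin{equation}\label{J}
J(z;u,v):=-u^T\nabla^2K(z)v
=\|z\|^{-q}\left(u^Tv-q\,\frac{(u^Tz)(v^Tz)}{\|z\|^2}\right).
\end{equation}
This function is even in $z$ and bilinear in $(u,v)$. For unit vectors
$u,v$, it is $O(\|z\|^{-q})$ and its gradient in $z$ is $O(\|z\|^{-q-1})$.

A \emph{layout} consists of $m$ \emph{sites}. Site $i$ has a center
$z_i\in\mathbb{Q}^2$, a direction $u_i\in\mathbb{Q}^2$ and a nonempty
finite set $T_i\subset\mathbb{Z}$. For $\gamma\ge0$ and
$t\in T_1\times\cdots\times T_m$, define
\[
Q_\gamma(t)=\sum_{i<j}J(z_i-z_j;u_i,u_j)\,t_it_j+\frac\gamma2\sum_it_i^2 .
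\]
For an integer $B$, we call the layout \emph{$B$-bounded} if the $z_i$ and
$u_i$ have a common denominator at most $B$ and
\[
m\le B,\quad \|z_i\|\le B,\quad \|z_i-z_j\|\ge \frac1B\ \ (i\ne j),\quad
\frac1B\le\|u_i\|\le B,\quad T_i\subseteq[-B,B].
\]

We turn a layout into an instance of (\ref{main}) with $k=3m$. Site $i$
contributes to $X$ two \emph{anchors} $y_i^\pm$, and one \emph{candidate}
$x_i(t)$ for each $t\in T_i$:
\begin{equation}\label{points}
y_i^\pm=z_i+\eta(\pm u_i-\beta u_i^\perp),\qquad
x_i(t)=z_i+\epsilon(tu_i+\lambda_{it}u_i^\perp).
\end{equation}
A subset is \emph{regular} if it consists of all the anchors and exactly
one candidate $x_i(t_i)$ from each site. We denote it by $S(t)$. Let $Z$
be the set of all anchors and centers.

\begin{theorem}\label{realize}
Fix $s>-1$ and a rational $\beta\in(0,1]$. There are integers $B_0$,
$c_2\ge3$ and $c\ge c_2+5$ with the following property. Take a
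$B$-bounded layout with $B\ge B_0$, a rational $\gamma\in[0,1]$,
$\eta=B^{-c_2}$ and an integer $1/\epsilon\ge B^c$. In time polynomial in
the length of these data, one can compute numbers
$|\lambda_{it}|\le1/B$ for which the following statements hold.
\begin{description}
\item[(1)] The points (\ref{points}) have a common denominator at most
$\epsilon^{-O(1)}$.
\item[(2)] $|E_s(S(t))-E_s(Z)-\epsilon^2Q_\gamma(t)|\le\epsilon^2/B$ for
every $t$.
\item[(3)] If $s>0$, or if $s=0$ and $1/\epsilon\ge B^{cm^2}$, then every
minimizer of (\ref{main}) is regular.
\end{description}
\end{theorem}

\begin{proof}
We choose integers $c_0,c_1,c_2,c_3,c$ in this order, and take $B_0$ large
enough to absorb constant factors. Put $\delta=B^{-c_1}$. We will have
$|\lambda_{it}|\le\delta$ and $\epsilon\le\delta$, so that
$\xi_i:=x_i(t_i)-z_i$ has norm at most $2\epsilon B^2$. Define
\[
U_i(x)=\sum_{y\in Z\setminus\{z_i\}}\big(K(x-y)-K(z_i-y)\big).
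\]
Writing each mixed second difference of $K$ as a double integral gives the
identity
\begin{equation}\label{split}
E_s(S(t))=E_s(Z)+\sum_iU_i(x_i(t_i))
+\sum_{i<j}\int_0^1\!\!\int_0^1
J(z_i-z_j+a\xi_i-b\xi_j;\xi_i,\xi_j)\,da\,db .
\end{equation}
The first argument of $J$ has norm at least $1/(2B)$. Hence the last sum
differs from $\epsilon^2Q_0(t)$ by at most
$\epsilon^2(\delta+\epsilon)B^{c_0}$, for a constant $c_0$. We choose $c_1$
so that this is at most $\epsilon^2/(2B)$.

It remains to adjust the terms $U_i$. The two anchors of site $i$ are
equally far from $z_i$, so
\[
\nabla U_i(z_i)=-G_iu_i^\perp+F_i,\qquad
G_i=2\beta(1+\beta^2)^{-q/2}\|u_i\|^{-q}\eta^{1-q},
\]
where $F_i$ comes from the other sites. Their points are at distance at
least $1/(2B)$ from $z_i$, so we may assume that $c_0$ was chosen with
$\|F_i\|\le B^{c_0}$ for all $\eta\le B^{-3}$. Since $q>1$, we can choose
$c_2$ so that
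\begin{equation}\label{dominate}
G_i\|u_i\|^2\delta\ge2B^{c_0+2}+2 .
\end{equation}
Fix $i$ and $t\in T_i$, and for $|\lambda|\le\delta$ let
\[
f(\lambda)=U_i\big(z_i+\epsilon(tu_i+\lambda u_i^\perp)\big)
-\epsilon^2\gamma t^2/2 .
\]
The argument of $U_i$ stays at distance at least $\eta/(2B)$ from
$Z\setminus\{z_i\}$. Thus for some $c_3$ we have $|f'|\le\epsilon B^{c_3}$
and, by Taylor's formula,
\[
\left|f(\lambda)/\epsilon+G_i\|u_i\|^2\lambda
-F_i^T(tu_i+\lambda u_i^\perp)\right|\le\epsilon B^{c_3}.
\]
Take $c\ge\max\{c_1,c_2+5,c_3\}$. Then $f$ is $1$-Lipschitz, and
(\ref{dominate}) gives $f(-\delta)>0>f(\delta)$. We apply bisection,
evaluating $f$ with error at most $\epsilon^2/(8B^2)$ and stopping when the
computed value has modulus at most $\epsilon^2/(4B^2)$. Until then the
computed signs are correct. After $O(\log(1/\epsilon))$ steps we obtain
$\lambda_{it}$ with $|f(\lambda_{it})|\le\epsilon^2/(2B^2)$. This proves
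(1), and (2) follows from (\ref{split}) and $m\le B$.

For (3), note that there are only $2m$ anchors. So a subset of size $3m$
that is not regular contains two candidates of one site, and these are at
distance at most $4\epsilon B^2$. All distances in $X$ are at most $3B$,
and all distances in a regular subset are at least $\eta/(2B)$. If $s>0$, a
subset that is not regular has energy at least $(4\epsilon B^2)^{-s}/s$,
and a regular one has energy at most $5m^2(2B/\eta)^s/s$. If $s=0$, the
corresponding bounds are
\[
-\log(4\epsilon B^2)-5m^2\log(3B)\qquad\mbox{and}\qquad 5m^2\log(2B/\eta).
\]
In both cases the first bound exceeds the second when $c$ is large enough.
\end{proof}

\noindent{\bf Remark 1}\, The anchors create a force that is perpendicular
to $u_i$ and much stronger than the force from all other sites. The level
curve of $U_i$ through $z_i$ therefore runs almost along $u_i$, and the
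candidates lie almost on it. This removes the first order effect of all
distant points. It requires the force to be unbounded at short range,
which is the condition $s>-1$.

\medskip
\noindent{\bf Example 2.1}\, Let $u=v$ be a unit vector making an angle
$\varphi$ with $z$. Then
\[
J(z;u,u)=\|z\|^{-q}(1-q\cos^2\varphi).
\]
This is negative at $\varphi=0$, the only case that occurs for points on
a line, and positive at $\varphi=\pi/2$. It vanishes when
$\cos^2\varphi=1/q$. That angle is $45^\circ$ for $s=0$, and for $s=1$ it is
the magic angle of dipolar coupling, about $54.7^\circ$. Near this angle,
a close pair of sites can be made to interact as weakly as a distant pair.

\section{The planar problem is strongly NP-hard}

By Theorem \ref{realize}, we need layouts whose quadratic forms are hard
to minimize. We begin with NP-hardness in the whole range $s>-1$, and then
prove strong NP-hardness for $s>0$. We call $X$ a \emph{Pareto front} if
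the line through any two of its points has negative slope.

\begin{theorem}\label{weak}
For every fixed $s>-1$, problem (\ref{main}) is NP-hard and W[1]-hard with
parameter $k$, even when $X$ is a Pareto front. Under ETH, it cannot be
solved in time $2^{o(n)}|I|^{O(1)}$, nor in time $f(k)|I|^{o(k)}$ for any
function $f$, where $|I|$ is the input length.
\end{theorem}

The proof uses centers for which all pairs interact almost equally.

\begin{lemma}\label{cantor}
Let $m=2^d\ge2$, let $\mu=\sqrt{q-1}$, and let $R$ be an integer larger
than a suitable constant. In time polynomial in $d\log R$ one can compute
rational vectors $v_\ell=R^\ell(1,\mu+O(1/R))$, $1\le\ell\le d$, and a
rational $\gamma\in[R^{-O(d)},1]$ such that the $m$ subset sums
$z_1,\ldots,z_m$ of the $v_\ell$ have a common denominator $R^{O(d)}$ and
satisfy
\[
J(z_i-z_j;e_1,e_1)=\gamma\,(1+O(1/R))\qquad\mbox{for all }i\ne j .
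\]
\end{lemma}

\begin{proof}
For $z=(x,\mu x+\omega)$ with $x>0$, formula (\ref{J}) becomes
\begin{equation}\label{magic}
J(z;e_1,e_1)=\frac{\omega}{x^{q+1}}\,\psi\Big(\frac\omega x\Big),\qquad
\psi(a)=\frac{2\mu+a}{(1+(\mu+a)^2)^{(q+2)/2}} .
\end{equation}
The function $\psi$ is smooth and $\psi(0)>0$. Put
$\kappa=R^{-\lceil q\rceil d-1}$. Let $v_\ell$ have first coordinate
$R^\ell$, and let its second coordinate be a multiple of $\kappa$ within
$\kappa$ of $\mu R^\ell+\kappa R^{\ell(q+1)}$.

Let $\ell$ be the largest index that occurs in exactly one of the sums
$z_i,z_j$. Up to sign, $z_i-z_j$ is $v_\ell$ plus a combination of
$v_1,\ldots,v_{\ell-1}$ with coefficients in $\{-1,0,1\}$. Summing geometric
series, we can write it as $(x,\mu x+\omega)$ with
\[
x=R^\ell(1+O(1/R)),\qquad \omega=\kappa R^{\ell(q+1)}(1+O(1/R)).
\]
In particular $\omega/x=O(1/R)$. By (\ref{magic}), the interaction is
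$\kappa\psi(0)(1+O(1/R))$, whatever the value of $\ell$. Let $\gamma$ be
$\kappa$ times a rational number within $1/R$ of $\psi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We reduce from the following \emph{zero sum problem}: given nonempty
finite sets $T_1,\ldots,T_m\subset\mathbb{Z}$, are there $t_i\in T_i$ with
$\sum_it_i=0$? By adding sets $\{0\}$, which at most doubles $m$, we may
assume that $m=2^d\ge2$. Let $\bar t\ge1$ bound the moduli of all the
numbers, and put $R=(2m\bar t)^C$ for a large integer constant $C$.

Use the centers and the number $\gamma$ of Lemma \ref{cantor}, the
directions $u_i=e_1$, and the sets $T_i$. Fix a rational
$\beta\in(0,\min\{1,\mu\}]$ with $4\beta\mu<1$. Choose $B=R^{O(d)}$ so that
the layout is $B$-bounded and $B\ge\max\{B_0,R,10/\gamma\}$. We apply
Theorem \ref{realize} with $\epsilon=B^{-cm^2}$. This takes polynomial time
and gives an instance with
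\begin{equation}\label{size}
k=3m,\qquad n=2m+\sum_i|T_i| .
\end{equation}
By Lemma \ref{cantor}, $Q_\gamma(t)$ differs from
$\frac\gamma2(\sum_it_i)^2$ by $O(\gamma m^2\bar t^{\,2}/R)\le\gamma/10$.
Therefore
\begin{equation}\label{square}
\Big|E_s(S(t))-E_s(Z)-\frac{\epsilon^2\gamma}{2}\Big(\sum_it_i\Big)^2\Big|
\le\frac{\epsilon^2\gamma}{5}.
\end{equation}

We claim that every minimizer $S$ is regular. For $s\ge0$ this is Theorem
\ref{realize}(3). Let $p=-s\in(0,1)$, so that $S$ maximizes
$D(S)=\sum\|x-y\|^p$. A \emph{group of level $\ell$} is a set of $2^\ell$
sites whose centers use the same vectors among $v_{\ell+1},\ldots,v_d$. Its
points have diameter $O(R^\ell)$ and are at distance at least
$R^{\ell+1}/4$ from all other points of $X$. We show by downward induction
that each such group contains exactly $3\cdot2^\ell$ points of $S$. This
is clear for $\ell=d$.

Suppose that a group of level $\ell\ge1$ contains $2a=3\cdot2^\ell$ points
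of $S$, but its two halves contain $a+b$ and $a-b$ points with $b\ne0$.
Replace these points by the two anchors and one candidate from each site
of the group. The pairs affected are of three kinds.
\begin{itemize}
\item A pair joining the two halves contributes
$\|v_\ell\|^p(1+O(1/R))$, and the number of such pairs grows by $b^2\ge1$.
\item A pair inside one half contributes $O(R^{(\ell-1)p})$.
\item The contribution of a pair with one point outside the group changes
by $O(R^\ell R^{(\ell+1)(p-1)})$, by the mean value theorem.
\end{itemize}
So $D$ increases by at least
$R^{\ell p}\big(1-O(m^2R^{-\min\{p,1-p\}})\big)$. This is positive for large
$C$, a contradiction. Hence each site contains three points of $S$.

The anchors of a site are at distance $2\eta$ from each other and at
distance $\rho=\eta\sqrt{1+\beta^2}$ from the center. Its candidates are
within $\eta/R$ of the center. The three pairs of a triple containing both
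anchors thus contribute at least $2\rho^p+(2\eta)^p-O((\eta/R)^p)$ to $D$.
Those of any other triple contribute at most $2\rho^p+O((\eta/R)^p)$.
Exchanging one triple for another changes the remaining pairs by
$O(m\eta)=O(\eta^pmR^{p-1})$ in total. So $S$ contains both anchors of every
site, and the claim follows.

By (\ref{square}), the optimal value is at most
$E_s(Z)+0.2\,\epsilon^2\gamma$ if a zero sum exists, and at least
$E_s(Z)+0.3\,\epsilon^2\gamma$ otherwise. This completes the reduction.

A line through points of different sites has slope $\mu+O(1/R)$. By
(\ref{points}), a line through two points of one site has slope of modulus
at most $2\beta$. So all slopes lie in $[-2\beta,2\mu]$. Since $4\beta\mu<1$,
these directions span an angle smaller than $\pi/2$. Rotations with rational
entries are dense, so a fixed one of them turns $X$ into a Pareto front.

Finally we recall the standard hardness arguments for the zero sum problem
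\cite{Cygan,PW}, and combine them with (\ref{size}). The partition problem
\cite{GJ} for $a_1,\ldots,a_M$ is the case $T_i=\{a_i,-a_i\}$. This gives
NP-hardness with $n=O(M)$. The usual reduction from 3-SAT to partition
uses a number of integers linear in the number of variables and clauses. By
the sparsification lemma \cite{IPZ}, ETH therefore implies that, for some
$c'>0$, partition cannot be solved in time $2^{c'M}$ times a polynomial.
This excludes time $2^{o(n)}|I|^{O(1)}$. Next, divide the $a_i$ into $m$
nearly equal blocks and let $T_i$ be the set of signed sums of block $i$.
For constant $m$ we get $|I|\le2^{O(M/m)}$ times a polynomial. A large $m$
then excludes time $f(k)|I|^{o(k)}$.

For W[1]-hardness, take an instance of multicolored clique \cite{Cygan}
with vertices $1,\ldots,N$. Use one set for each color and one for each
pair of colors, and one digit in base $N$ for each ordered pair of distinct
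colors. A vertex $v$ of color $a$ gives the number with digit $v$ in all
positions $(a,b)$. An edge $vv'$ with colors $a,b$ gives the number with
digits $-v$ and $-v'$ in positions $(a,b)$ and $(b,a)$. A selection sums to
zero exactly when it describes a multicolored clique.
\end{proof}

These instances have exponentially large coordinates. For positive
exponents this can be avoided.

\begin{theorem}\label{strong}
For every fixed $s>0$, problem (\ref{main}) is strongly NP-hard: it is
NP-hard for $X\subseteq\{0,\ldots,n^C\}^2$, where $C$ depends only on $s$.
It has no fully polynomial-time approximation scheme unless P=NP.
\end{theorem}

We will represent each binary variable by a long straight line of sites
with alternating directions. For a sequence $t_0,\ldots,t_M\in\{-1,1\}$, a
\emph{wall} is an index $a$ with $t_a\ne t_{a+1}$. Part (1) of the next
lemma is a quantitative form of a classical fact about convex repulsive
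interactions on a line \cite{Hub}.

\begin{lemma}\label{wire}
Let $q\ge2$, let $t_0,\ldots,t_M$ have $w$ walls, and put
$\sigma_a=(-1)^at_a$.
\begin{description}
\item[(1)] We have $\sum_{a<b}\sigma_a\sigma_b(b-a)^{-q}\ge h+w$, where $h$
is the value of the sum when $w=0$.
\item[(2)] Let $z_0,\ldots,z_M$ be consecutive points at unit spacing on a
segment, and let $y$ be at distance at least $D>0$ from that segment. For
unit vectors $u,v$,
\[
\sum_a\sigma_aJ(z_a-y;u,v)=O\big((w+1)D^{-q}\big).
\]
\end{description}
\end{lemma}

\begin{proof}
(1) For $l\ge2$ let $d_l=(l-1)^{-q}-2l^{-q}+(l+1)^{-q}\ge0$. Then
$j^{-q}=\sum_{l\ge2}d_l(l-j)_+$ for every integer $j\ge1$. Extending
$\sigma$ by zeros, we have
\[
\sum_{v\in\mathbb{Z}}\Big(\sum_{v\le a<v+l}\sigma_a\Big)^2
=l(M+1)+2\sum_{a<b}(l-(b-a))_+\,\sigma_a\sigma_b .
\]
An alternating $\sigma$ gives each square its least possible value, which is
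$0$ or $1$ by parity. For $l=2$, each wall raises one square from $0$ to $4$.
So the sum in (1) is at least $h+2d_2w$, and $d_2\ge1-2\cdot2^{-q}\ge1/2$.

(2) The partial sums of $\sigma$ have modulus at most $w+1$. Parametrize the
segment as $z(a)$, $0\le a\le M$, and let $f(a)=J(z(a)-y;u,v)$. Summation by
parts bounds the modulus of the sum by $(w+1)(|f(M)|+\int_0^M|f'|)$. If
$z(a_0)$ is the point of the segment nearest to $y$, then
$\|z(a)-y\|^2\ge D^2+(a-a_0)^2$. Hence both $|f(M)|$ and the integral are
$O(D^{-q})$.
\end{proof}

In the next lemma, horizontal and vertical lines cross, and their main
interaction cancels by symmetry. A similar device is used for wire
crossings in quantum cellular automata \cite{TL}.

\begin{lemma}\label{spin}
Fix $s\ge0$. From a graph $G$ and an integer $c^*$, one can compute in
polynomial time a $B$-bounded layout and rationals $\tau$ and $g\in(0,1]$ with
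the following properties. The numbers $B$ and $1/g$ are polynomially
bounded, the centers are at least $1/4$ apart, $\|u_i\|\le2$, and
$T_i=\{-1,1\}$. Moreover $\min Q_0\le\tau-g$ if $G$ has a cut with at least
$c^*$ edges, and $\min Q_0\ge\tau+g$ otherwise.
\end{lemma}

\begin{proof}
Let $A$ be an oriented vertex--edge incidence matrix of $G$, padded with
zeros to size $r\times r$. Then
\begin{equation}\label{cut}
\min_{\alpha,\rho\in\{-1,1\}^r}\alpha^TA\rho=-2\,\mathrm{maxcut}(G)\le0 .
\end{equation}
For a large integer constant $C$, put
\[
\theta=\frac1{Cr^2},\qquad L=\frac{2Cr^4}{\theta^3},\qquad M=(r+1)L .
\]
Note that $L$ is an even integer. For $1\le i,j\le r$ we create the
following sites.
\begin{itemize}
\item \emph{Row $i$} has centers $(a,iL)$, $0\le a\le M$, with
\emph{main} directions $(-1)^ae_2$. At each center $(jL,iL)$ we add the
\emph{tilt} $\theta^2A_{ij}e_1$ to the direction.
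\item \emph{Column $j$} has centers $(jL,b+\frac14)$, $0\le b\le M$, with
directions $\theta(-1)^be_1$.
\end{itemize}
The stated size bounds are clear. Given $t$, let $W$ and $W'$ be the total
numbers of walls in the rows and in the columns. Using the bilinearity of
$J$, we split $Q_0(t)$ into five parts. In (a)--(c), the rows carry only
their main directions.

(a) \emph{Pairs within one row or one column.} Let $H=r(1+\theta^2)h$. By
Lemma \ref{wire}(1), these contribute at least $H+W+\theta^2W'$. They
contribute exactly $H$ if $W=W'=0$.

(b) \emph{Pairs in two different rows or two different columns.} Apply Lemma
\ref{wire}(2) with $D=L$ to one line and each of the $M+1$ sites of the
other. Since $q\ge2$, the total is $O((1+W+\theta^2W')r^3/L)$.

(c) \emph{A row and a column.} Apply Lemma \ref{wire}(2) to row $i$ and each
site of column $j$, with $D=|b+\frac14-iL|$. The sum of $D^{-q}$ over $b$ is
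$O(1)$, so the total is $O(\theta r^2(W+1))$.

A better bound holds if $W=0$. The function $J((x,y);e_2,e_1)$ is odd in
$x$, and $(-1)^a$ is symmetric about $a=jL$. So for each site of column $j$,
the terms with $|a-jL|<L$ cancel. The two remaining pieces of the row are at
distance at least $L$ from that site. By Lemma \ref{wire}(2), the total is
then $O(r^3/L)$.

(d) \emph{The tilt at $(jL,iL)$ and column $j$.} If $\alpha$ is the value of
$t$ at the tilted site and $t_b$ are its values on the column, this term is
\[
\theta^3A_{ij}\,\alpha\sum_{b=0}^M(-1)^bt_b\,|b+\tfrac14-iL|^{-q}.
\]
The total over $i,j$ is $O(\theta^3r^2)$. If $W=W'=0$, then $t$ has a
constant value $\alpha_i$ on row $i$ and $\rho_j$ on column $j$. The total is
then $\zeta\theta^3\alpha^TA\rho+O(r^2/L)$, where
\[
\zeta=\sum_{b\in\mathbb{Z}}(-1)^b|b+\tfrac14|^{-q}
\ge4^q\left(1-3^{-2}-5^{-2}-\cdots\right)>1 .
\]

(e) \emph{All other terms containing a tilt.} A tilt does not interact with
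the main directions of its own row, because $J((x,0);e_1,e_2)=0$. There are
$O(r^3M)$ remaining terms, and each joins centers at distance at least $L$.
Their total is $O(r^4/L)$.

We now use $\theta r^2=1/C$ and $r^4/L=\theta^3/(2C)$. If $t$ has a wall, then
parts (b)--(e) add up to $O((W+\theta^2W')/C)$; here the second bound in (c) is
used when $W=0$. Hence $Q_0(t)>H$ for large $C$. If $t$ has no wall, then
\[
|Q_0(t)-H-\zeta\theta^3\alpha^TA\rho|=O(r^4/L)\le\theta^3/8 .
\]
By (\ref{cut}), $\min Q_0$ is within $\theta^3/8$ of
$H-2\zeta\theta^3\,\mathrm{maxcut}(G)$. Take $g=\theta^3/2$, and let $\tau$ be
a rational within $\theta^3/4$ of $H-\zeta\theta^3(2c^*-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We reduce from the unweighted maximum cut problem \cite{GJ}. Take the layout
of Lemma \ref{spin}, and increase $B$ to at least $\max\{B_0,2/g\}$. Apply
Theorem \ref{realize} with $\beta=1$, $\gamma=0$ and $\epsilon=B^{-c}$. The
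optimal value is at most $E_s(Z)+\epsilon^2(\tau-g/2)$ if the required cut
exists, and at least $E_s(Z)+\epsilon^2(\tau+g/2)$ otherwise.

The common denominator $D$ of the points is polynomially bounded. Scaling by
$D$ and translating gives nonnegative integer coordinates, bounded by a
polynomial in $n$, and multiplies all energies by $D^{-s}$. The optimal value
is positive and polynomially bounded, and the gap between the two cases is
at least an inverse polynomial. So the threshold can be taken with a
polynomially bounded numerator and denominator. Also, an inverse polynomial
relative error suffices to separate the two cases.
\end{proof}

\noindent{\bf Remark 2}\, Rationality of $s$ is used only for numerical
evaluation, so both theorems hold for every polynomial-time computable $s$
in their ranges. The proof of Theorem \ref{strong} needs only inverse
polynomial accuracy, and hence only $O(\log n)$ digits of $s$. Since
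$\mathrm{NP}\subseteq\mathrm{P}/\log$ implies P=NP \cite{KL}, there is no real
$s>0$ for which (\ref{main}) can be solved in polynomial time, unless P=NP.

\section{Bounds for approximating Fekete points}

Now let $s=0$, and view $X$ as a subset of $\mathbb{C}$. Since Fekete points
are hard to compute, one may settle for a subset with a large value of $V$.
Leja's greedy method \cite{Leja} starts from any $x_1\in X$ and chooses $x_j$
to maximize $|P_j|$ on $X$, where $P_j(x)=\prod_{i<j}(x-x_i)$. For any subset
$S$ of size $k$, the number $V(S)$ is the modulus of
$\det(P_j(x))_{x\in S,\,j\le k}$. Hadamard's inequality gives the well-known
bound
\[
V(S)\le k^{k/2}\prod_{j=1}^k|P_j(x_j)|=k^{k/2}\,V(\{x_1,\ldots,x_k\}).
\]
The next theorem shows that the power of $k$ in the exponent of this
guarantee cannot be lowered.

\begin{theorem}\label{fekete}
For every fixed $a<1$, it is NP-hard to find a subset $S\subseteq X$ of size
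$k$ such that $V(S)$ is within a factor $\exp(k^a)$ of the maximum.
\end{theorem}

\begin{proof}
Take the layout of Lemma \ref{spin} for $s=0$, with its $m$ sites and its
form $Q_0$. Put $\epsilon=g/(Cm^2)$ for a large constant $C$. Place $N$
translated copies of the layout so that centers in different copies are at
least $N/\epsilon$ apart. The polynomially bounded number $N$ is chosen at the
end. Let $Y$ consist of the $2Nm$ points $z_i\pm\epsilon u_i$, where $i$ now
ranges over the sites of all copies.

We first minimize the auxiliary function
\[
F(\sigma)=\sum_{\{x,y\}\subseteq Y}\sigma_x\sigma_yK(x-y)\qquad\mbox{over }
\sigma\in\{-\tfrac12,\tfrac12\}^Y\mbox{ with }\sum_x\sigma_x=0 .
\]
Let $\sigma_i^\pm$ be the value at $z_i\pm\epsilon u_i$, and call
$\chi_i=\sigma_i^++\sigma_i^-\in\{-1,0,1\}$ the \emph{charge} of site $i$. Let
$\nu$ be the number of sites with nonzero charge. Put
$t_i=\sigma_i^+-\sigma_i^-$ if $\chi_i=0$, and $t_i=1$ otherwise. Write
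$t^{(l)}$ for the restriction of $t$ to copy $l$.

The pair inside site $i$ contributes
$(\frac12\chi_i^2-\frac14)K(2\epsilon u_i)$ to $F$. Consider two sites at
distance $d_{ij}\ge1/4$. By Taylor's formula, their four pairs contribute
\[
\chi_i\chi_jK(z_i-z_j)+\epsilon^2J(z_i-z_j;u_i,u_j)\,t_it_j,
\]
with error $O(\epsilon^3/d_{ij})$ if $\chi_i=\chi_j=0$, and error
$O(\epsilon/d_{ij})$ otherwise. For each $i$ we have
$\sum_{j\ne i}1/d_{ij}\le5m$. The terms $\epsilon^2J\,t_it_j$ between different
copies add up to $O(m^2\epsilon^4)$. With
$F_0=-\frac14\sum_iK(2\epsilon u_i)$, we obtain
\begin{align*}
F(\sigma)={}&F_0+\epsilon^2\sum_{l=1}^NQ_0(t^{(l)})+O(Nm^2\epsilon^3)\\
&+\Big[\frac12\sum_i\chi_i^2K(2\epsilon u_i)
+\sum_{i<j}\chi_i\chi_jK(z_i-z_j)+O(\nu m\epsilon)\Big].
\end{align*}

The bracket vanishes if $\nu=0$. We show that it is always nonnegative, by
Onsager's smearing argument \cite{Ons}. Spread each charge $\chi_i$ uniformly
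over the circle of radius $1/8$ about $z_i$. These circles bound disjoint open
disks, so the mutual energies do not change, and a unit charge has self-energy
$\log8$. If two compactly supported positive measures have finite logarithmic
energy and equal mass, then their difference has nonnegative logarithmic
energy \cite[Lemma I.1.8]{ST}. Since $\sum_i\chi_i=0$, this gives
\[
\nu\log8+2\sum_{i<j}\chi_i\chi_jK(z_i-z_j)\ge0 .
\]
As $\|u_i\|\le2$, the bracket is at least
$\frac\nu2\big(\log\frac1{32\epsilon}-O(m\epsilon)\big)\ge0$. Hence, for large
$C$,
\begin{equation}\label{minF}
\big|\min F-F_0-N\epsilon^2\min Q_0\big|\le N\epsilon^2g/4 .
\end{equation}

Next we realize $F$ as an energy. Let
$\Phi(x)=\sum_{y\in Y\setminus\{x\}}K(x-y)$. Give each $x\in Y$ a \emph{twin}
$x'=x+d_xe_1$, where $d_x>0$ is rational and
\[
\Big|\log\frac1{d_x}-\Lambda+\frac32\Phi(x)\Big|\le\frac{\epsilon^2g}{8|Y|}.
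\]
Here $\Lambda$ is a sufficiently large, polynomially bounded integer, so $d_x$
needs only polynomially many bits. Let $X$ consist of $Y$ and the twins, and
let $k=\frac32|Y|=3Nm$. For a subset $S$ of size $k$, put
$n_x=|S\cap\{x,x'\}|$. Distances in $Y$ are at least an inverse polynomial,
while the $d_x$ are exponentially small in $\Lambda$. So, with error at most
$\epsilon^2g/4$,
\begin{equation}\label{twin}
E_0(S)\approx\sum_{\{x,y\}\subseteq Y}n_xn_yK(x-y)
+\sum_{x:\,n_x=2}\Big(\Lambda-\frac32\Phi(x)\Big).
\end{equation}
The coefficient of $\Lambda$ is $|Y|/2$ plus the number of $x$ with $n_x=0$. The
rest of (\ref{twin}) is bounded by a polynomial that does not depend on
$\Lambda$. So for large $\Lambda$, a minimizer has no $x$ with $n_x=0$.

For a subset with no such $x$, write $n_x=\frac32+\sigma_x$. The vectors $\sigma$
that arise are exactly those in the domain of $F$. The first sum in
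(\ref{twin}) equals
$\frac94E_0(Y)+\frac32\sum_x\sigma_x\Phi(x)+F(\sigma)$, and the second equals
$\sum_x(\sigma_x+\frac12)(\Lambda-\frac32\Phi(x))$. The terms linear in $\sigma$
cancel. Together with (\ref{minF}), this gives an explicit number $E^*$ with
\[
\big|\min E_0-E^*-N\epsilon^2\min Q_0\big|\le N\epsilon^2g/2 .
\]

By Lemma \ref{spin}, the optimal value is at most $E^*+N\epsilon^2(\tau-g/2)$ if
$G$ has the required cut, and at least $E^*+N\epsilon^2(\tau+g/2)$ otherwise. The
numbers $m$, $g$ and $\epsilon$ do not depend on $N$, and $a<1$. So we can choose
a polynomially bounded $N$ with $k^a=(3Nm)^a\le N\epsilon^2g/4$. A subset as in the
theorem has energy at most $\min E_0+k^a$, and comparing this energy with
$E^*+N\epsilon^2\tau$ decides whether the cut exists.
\end{proof}

In matrix terms, Theorem \ref{fekete} concerns a $k\times k$ submatrix of maximum
volume in a $k\times n$ complex Vandermonde matrix. Unless P=NP, no
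polynomial-time procedure for choosing approximate Fekete points from a planar
set, including the pivoted QR method of \cite{SV}, can guarantee a factor
$\exp(k^a)$ with $a<1$.

\end{document}
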